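\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Frac}{Frac}

\title{A direct proof of coherence for divided power algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagpal and Snowden proved that every generalized divided power algebra in one variable over a noetherian ring is coherent, and even Gr\"obner-coherent. We give a short proof that starts from the multiplication table and involves no induction on the coefficient ring. It rests on one observation: a linear relation can be cut off at any sufficiently divisible degree. The proof yields degree bounds for syzygies and for ideal membership. It also characterizes graded-coherence over an arbitrary ring.
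\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a commutative ring $\bk$. The classical divided power algebra over $\bk$ is $\bD=\bigoplus_{n \ge 0} \bk x^{[n]}$, with product
\begin{displaymath}
x^{[i]} x^{[j]} = \binom{i+j}{i} x^{[i+j]}.
\end{displaymath}
Nagpal and Snowden \cite{dp} placed it in a larger family, the {\bf generalized divided power algebras} (GDPA's), in which the binomial coefficients are replaced by certain products of elements $\pi_2,\pi_3,\ldots$ of $\bk$ (see \S\ref{ss:defn}). The family includes the polynomial ring and the $q$-divided power algebras. These rings are seldom noetherian, and the module theory developed in \cite{dp} is founded on the fact that they are coherent when $\bk$ is noetherian. The purpose of this note is to give a simpler proof of that fact.

\subsection{Summary of results}

A ring is {\bf coherent} if its finitely generated ideals are finitely presented, and a graded ring is {\bf graded-coherent} if this holds for homogeneous ideals. For an ideal $I$ of a graded ring, let $\ini(I)$ be the ideal generated by the top degree components $\ini(f)$ of the non-zero $f \in I$. Following \cite[\S 4]{grobcoh}, the ring is {\bf Gr\"obner-coherent} if it is graded-coherent and every finitely generated ideal $I$ has a finite Gr\"obner basis, that is, $\ini(I)$ is finitely generated. We reprove the following theorem \cite[Theorems~1.1 and~4.1]{dp}:

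\begin{theorem}[Nagpal--Snowden] \label{thm:main}
Let $\bD$ be a GDPA over a noetherian ring. Then $\bD$ is coherent and Gr\"obner-coherent.
\end{theorem}

We deduce this from an explicit degree bound (Theorem~\ref{thm:bound}). The idea is easiest to state in the classical case. Suppose $f=\sum g_i f_i$ with $\deg(f_i) \le d$. Choose a highly divisible $n>\deg(f)$, and discard the terms of degree $\ge n$ from each $g_i$. The resulting error comes from products that cross degree $n$, and the binomial coefficients in such products are highly divisible. In fact, the error has the form $\sigma x^{[n]} w$, where $\deg(w)<d$ and $\sigma$ is a highly divisible integer. Moreover, $w$ is torsion modulo $I=(f_1,\ldots,f_r)$. But $w$ lies in a fixed finitely generated $\bk$-module, so the torsion in question is bounded, and $\sigma w \in I$. The error can therefore be repaired by terms of degree close to $n$.

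The bound holds over any ring, and so it also gives:

\begin{theorem} \label{thm:graded}
A GDPA over a ring $\bk$ is graded-coherent if and only if $\bk$ is coherent and, for every finitely generated ideal $\fa \subset \bk$ and every $d \ge 1$, the following chain of ideals stabilizes:
\begin{displaymath}
\fa \subset (\fa : \pi_{d+1}) \subset (\fa : \pi_{d+1}\pi_{d+2}) \subset \cdots
\end{displaymath}
\end{theorem}

This recovers the criterion of \cite{dp} for the classical algebra (Corollary~\ref{cor:classical}), and settles the first open problem listed there (Corollary~\ref{cor:transform}).

\subsection{Earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one \cite[\S 4.2]{dp}. It is a noetherian induction on $\bk$ with four cases. If $\bk$ is not a domain, it uses the closure of Gr\"obner-coherent modules under extensions \cite[\S 4]{grobcoh}. If infinitely many $\pi_n$ vanish, it uses a tensor decomposition of $\bD$ \cite[\S 3.3]{dp} and the stability of Gr\"obner-coherence under flat direct limits \cite[\S 5]{grobcoh}. If finitely many vanish, it passes to another GDPA, the $h$-transform, over which $\bD$ is finite free \cite[\S\S 2.4, 2.5, 3.3]{dp}. If none vanish, it uses that $\Frac(\bk)[x]$ is a PID. Coherence then follows from the computation of syzygies by Gr\"obner bases \cite[\S 3]{grobcoh}. The proof below replaces the induction, the four cases, and these supporting results by a computation with floor functions (Proposition~\ref{prop:carry}) and one lemma (Lemma~\ref{lem:cut}). No result of \cite{dp} or \cite{grobcoh} is used.

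Several ingredients are borrowed. Studying a GDPA locally through carries comes from \cite{dp}, and for binomial coefficients it goes back to Kummer. The link between bounded torsion and degrees of relations is also due to Nagpal and Snowden: in \cite[\S 4.4]{dp}, which is the work closest to ours, a longer calculation bounds the relations of a homogeneous ideal modulo its torsion. That a degree bound for ideal membership leads to a finite Gr\"obner basis is observed in \cite[\S 3]{grobcoh}; we make this step by the standard device of homogenization. Controlling an ideal of $\bk[x]$ by its elements of bounded degree is familiar from constructive proofs of the Hilbert basis theorem, such as \cite{richman}, and cancelling lowest terms first is familiar from power series rings. Finally, cutting off a solution of a linear recurrence is analogous to controllability in the sense of Willems \cite{willems}.

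\subsection{Notation and terminology}

All rings are commutative. We grade $F=\bD^r$ by placing its standard basis in degree~0. We write $F_{<n}$, $F_{\ge n}$, and $F_{[m,n)}$ for the sums of the graded pieces in the indicated ranges, and $v=v_{<n}+v_{\ge n}$ for the corresponding decomposition of an element $v \in F$. For a submodule $K \subset F$, not necessarily homogeneous, we put $K_{<n}=K \cap F_{<n}$.

\subsection{Outline}

In \S\ref{s:gdpa} we define GDPA's and record what we need about their structure constants. In \S\ref{s:bound} we prove the degree bound, and in \S\ref{ss:grob} we deduce Theorem~\ref{thm:main}. The final subsection, \S\ref{ss:graded}, treats non-noetherian coefficients and plays no part in the proof of Theorem~\ref{thm:main}.

\section{Generalized divided power algebras} \label{s:gdpa}

\subsection{Definitions} \label{ss:defn}

The definitions here are those of \cite[\S\S 2--3]{dp}. A sequence $\pi_2,\pi_3,\ldots$ in $\bk$ is {\bf admissible} if $(\pi_m,\pi_n)$ is the unit ideal whenever neither of $m$ and $n$ divides the other. For $i,j \ge 0$, put
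\begin{displaymath}
\epsilon_m(i,j) = \left\lfloor \frac{i+j}{m} \right\rfloor - \left\lfloor \frac{i}{m} \right\rfloor - \left\lfloor \frac{j}{m} \right\rfloor, \qquad
c(i,j) = \prod_{m \ge 2} \pi_m^{\epsilon_m(i,j)}.
\end{displaymath}
Thus $\epsilon_m(i,j)$ is~1 if the remainders of $i$ and $j$ modulo $m$ add up to at least $m$, and is~0 otherwise. The GDPA attached to an admissible sequence is the graded algebra $\bD=\bigoplus_{n \ge 0} \bk x^{[n]}$, where $x^{[n]}$ has degree $n$ and
\begin{displaymath}
x^{[i]} x^{[j]} = c(i,j) x^{[i+j]}.
\end{displaymath}
One gets the classical algebra by taking $\pi_m=p$ when $m$ is a power of a prime $p$, and $\pi_m=1$ for all other $m$. Ring homomorphisms preserve admissibility, so any base change of a GDPA is a GDPA. For $1 \le d \le N$ we put
\begin{displaymath}
\sigma_{d,N} = \prod_{d<m \le N} \pi_m.
\end{displaymath}

\subsection{Carries} \label{ss:carry}

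Suppose that $\bk$ is local. Let $B$ be the set consisting of~1 and all $m \ge 2$ for which $\pi_m$ is not a unit. Admissibility says that $B$ is totally ordered by divisibility.

\begin{proposition} \label{prop:carry}
Fix $1 \le d \le N$. Let $h$ be the largest element of $B$ that is at most $N$, and put $\bk'=\bk[\pi_m^{-1} : m>N]$. Let $n$ range over the non-negative multiples of $h$. Then:
\begin{enumerate}
\item $c(n,i)$ is a unit of $\bk$ for all $i<h$.
\item $c(n,i)$ is a unit of $\bk'$ for all $i$.
\item Given $L$, there are arbitrarily large $n$ such that $c(n,i)$ is a unit of $\bk$ for all $i<L$.
\item If $i<n \le i+j$ and $j \le d$ then $\sigma_{d,N} \cdot c(n,i+j-n)$ divides $c(i,j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only the factors $\pi_m$ with $m \in B$ matter. We have $\epsilon_m(n,i)=0$ if $m \mid n$, and every $m \in B$ with $m \le N$ divides $n$. This gives~(b).

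Suppose $b \in B$ divides $n$ and $i<b$. Each $m \in B$ is a divisor or a multiple of $b$, and either way $\epsilon_m(n,i)=0$. Taking $b=h$ gives~(a). Taking $b \ge \max(L,h)$ gives~(c) if $B$ is infinite; if $B$ is finite then any multiple $n$ of $\max(B)$ will do.

For~(d), put $\ell=i+j-n$, so that $0 \le \ell<j \le d$. We compare the exponents of $\pi_m$ for $m \in B$. If $m \le d$ then $\pi_m$ occurs in neither $\sigma_{d,N}$ nor $c(n,\ell)$. If $m>d$ then
\begin{displaymath}
\epsilon_m(i,j)-\epsilon_m(n,\ell) = \lfloor n/m \rfloor - \lfloor i/m \rfloor.
\end{displaymath}
This is non-negative since $i<n$, and it is positive when $m \le N$ since then $m \mid n$.
\end{proof}

\section{Bounding relations} \label{s:bound}

\subsection{Statement of results} \label{ss:setup}

Let $\bD$ be a GDPA over an arbitrary ring $\bk$, and let $f_1,\ldots,f_r \in \bD$ have degree at most $d$, where $d \ge 1$. They need not be homogeneous. Put $F=\bD^r$, and let $I$ and $K$ be the image and kernel of
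\begin{displaymath}
\Phi \colon F \to \bD, \qquad (g_1,\ldots,g_r) \mapsto g_1f_1+\cdots+g_rf_r.
\end{displaymath}
Let $W$ be the finitely generated $\bk$-module $\bD_{<d}/I_{<d}$.

\begin{theorem} \label{thm:bound}
Suppose that $N \ge d$ and $e \ge 1$ satisfy the following conditions:
\begin{itemize}
\item[(H1)] Multiplication by $\pi_m$ is injective on $\sigma_{d,N} W$ for all $m>N$.
\item[(H2)] $I_{<d} \subset \Phi(F_{<e})$.
\end{itemize}
Then:
\begin{enumerate}
\item $I_{<\ell} \subset \Phi(F_{<\ell+N+e})$ for all $\ell \ge 0$.
\item $K$ is generated as a $\bD$-module by $K_{<N+e}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the bound}

Localization is exact, so (H1) and (H2) persist at each maximal ideal of $\bk$, with the same $N$ and $e$. The conclusions are containments of $\bk$-modules, which can be checked locally. We therefore assume that $\bk$ is local. Let $h \le N$ and $\bk'$ be as in Proposition~\ref{prop:carry}, put $\sigma=\sigma_{d,N}$, and let a prime denote extension of scalars to $\bk'$. (The map $\bk \to \bk'$ need not be injective, and $\bk'=0$ is allowed.) Both parts of the theorem come from the next lemma.

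\begin{lemma} \label{lem:cut}
Let $n$ be a multiple of $h$ and let $u \in F_{<n}$. Suppose that the image of $\Phi(u)_{\ge n}$ in $\bD'$ lies in $\Phi(F'_{\ge n})$. Then $\Phi(u)_{\ge n}=\Phi(x^{[n]} z)$ for some $z \in F_{<e}$.
\end{lemma}

\begin{proof}
The element $\Phi(u)_{\ge n}$ is a $\bk$-linear combination of products $x^{[i]} x^{[j]}$ with $i<n \le i+j$ and $j \le d$. By Proposition~\ref{prop:carry}(d), we thus have
\begin{displaymath}
\Phi(u)_{\ge n} = x^{[n]} \sigma w \qquad \text{for some $w \in \bD_{<d}$.}
\end{displaymath}
By Proposition~\ref{prop:carry}(b), $F'_{\ge n}=x^{[n]} F'$ and multiplication by $x^{[n]}$ is injective on $\bD'$. Cancelling $x^{[n]}$, we see that the image of $\sigma w$ in $\bD'$ lies in $\Phi(F')=I'$. Hence the class of $\sigma w$ in $W$ is killed by a product of $\pi_m$'s with $m>N$, and so it vanishes by (H1). By (H2), $\sigma w=\Phi(z)$ for some $z \in F_{<e}$.
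\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}(a)]
Let $f=\Phi(v)$ belong to $I_{<\ell}$, and let $n$ be the multiple of $h$ with $\ell \le n<\ell+h$. Put $u=v_{<n}$. Since $\Phi(u)=f-\Phi(v_{\ge n})$, we have $\Phi(u)_{<n}=f$ and $\Phi(u)_{\ge n}=-\Phi(v_{\ge n})$. The lemma gives $z \in F_{<e}$ with $f=\Phi(u-x^{[n]}z)$. Thus $f \in \Phi(F_{<n+e})$, and $n<\ell+N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}(b)]
Let $K^0$ be the submodule generated by $K_{<N+e}$. We cancel the lowest terms of a relation modulo $K^0$, removing $h$ degrees at a time.

Suppose $v \in K \cap F_{\ge n}$ with $h \mid n$. By Proposition~\ref{prop:carry}(a), we can write $v=x^{[n]}u+v_{\ge n+h}$ with $u \in F_{<h}$, and then
\begin{displaymath}
x^{[n]} \Phi(u) = -\Phi(v_{\ge n+h}).
\end{displaymath}
The right side lies in $\bD_{\ge n+h}$, so $\Phi(u)_{<h}=0$, again by Proposition~\ref{prop:carry}(a). Over $\bk'$ we can divide the equation by $x^{[n]}$, by Proposition~\ref{prop:carry}(b), and so the image of $\Phi(u)$ lies in $\Phi(F'_{\ge h})$. The lemma, applied with $h$ in place of $n$, gives $z \in F_{<e}$ such that $g=u-x^{[h]}z$ belongs to $K_{<h+e} \subset K^0$. We have
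\begin{displaymath}
v-x^{[n]}g = v_{\ge n+h}+x^{[n]}x^{[h]}z \in v_{\ge n+h}+F_{[n+h,n+h+e)}.
\end{displaymath}

Now let $v \in K$ be arbitrary. Repeating the above step, we find that for every multiple $n$ of $h$ there is a relation $v^* \in v_{\ge n}+F_{[n,n+e)}$ congruent to $v$ modulo $K^0$. By Proposition~\ref{prop:carry}(c), we can choose $n$ so that $v_{\ge n}=0$ and $c(n,i)$ is a unit for all $i<d+e$. Then $v^*=x^{[n]}y$ with $y \in F_{<e}$. The element $\Phi(y) \in \bD_{<d+e}$ is killed by $x^{[n]}$, and is therefore zero. Thus $y \in K^0$, and so $v \in K^0$.
\end{proof}

\begin{example}
The bound in (b) can be attained. Let $\bD$ be the classical algebra over $\bZ$, let $q>1$ be a power of a prime $p$, and take $f_1=q$ and $f_2=x^{[1]}$. The hypotheses hold with $d=e=1$ and $N=q$, so $K$ is generated in degrees $\le q$. Every element of $K_{<q}$ has second entry divisible by $p$, so these elements do not generate the relation $(x^{[q]},-x^{[q-1]})$.
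\end{example}

\section{Coherence results} \label{s:coh}

\subsection{Gr\"obner-coherence} \label{ss:grob}

When $\bk$ is noetherian, the hypotheses of Theorem~\ref{thm:bound} can always be met, and the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I=(f_1,\ldots,f_r)$, and use the notation of \S\ref{ss:setup}. The kernels of $\sigma_{d,m}$ on $W$ increase with $m$, so they are constant for $m \ge N$, for some $N \ge d$. If $m>N$ and $\pi_m \sigma_{d,N}$ kills $w \in W$, then so does $\sigma_{d,m}$, and hence so does $\sigma_{d,N}$. This is (H1). Since $I_{<d}$ is a finitely generated $\bk$-module, (H2) holds for some $e$. By Theorem~\ref{thm:bound}(b), $K$ is generated by the finitely generated $\bk$-module $K_{<N+e}$. Thus $\bD$ is coherent, and in particular graded-coherent.

It remains to show that $\ini(I)$ is finitely generated. Adjoin a variable $t$ of degree~1. For $f=\sum_{i \le n} a_i x^{[i]}$, let $H_n(f)=\sum_{i \le n} a_i x^{[i]} t^{n-i}$ be its homogenization in degree $n$. Put $\delta=N+e+d$, and consider the homogeneous ideal
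\begin{displaymath}
J = \big\{ g \in \bD[t] \;:\; t^{\delta} g \in (H_d(f_1),\ldots,H_d(f_r)) \big\}.
\end{displaymath}
As an ungraded ring, $\bD[t]$ is a GDPA over the noetherian ring $\bk[t]$, so it is coherent by the previous paragraph. Hence $J$ is finitely generated, being a projection of the module of relations among $t^{\delta}$ and the $H_d(f_i)$.

Let $f \in \bD$ have degree $\le n$. If $H_n(f) \in J$ then setting $t=1$ shows that $f \in I$. Conversely, if $f \in I$ then Theorem~\ref{thm:bound}(a) gives $f=\sum g_i f_i$ with $\deg(g_i) \le n+N+e$, so
\begin{displaymath}
t^{\delta} H_n(f) = \sum_i H_{n+N+e}(g_i) H_d(f_i)
\end{displaymath}
and $H_n(f) \in J$. The homogeneous elements of $J$ are therefore exactly the $H_n(f)$ with $f \in I$. It follows that setting $t=0$ maps $J$ onto $\ini(I)$, and so $\ini(I)$ is finitely generated.
\end{proof}

\subsection{Graded-coherence} \label{ss:graded}

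We now allow $\bk$ to be any ring.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Suppose that $\bk$ satisfies the stated conditions, and let $f_1,\ldots,f_r$ be homogeneous. Then $W$ is a finite direct sum of modules $\bk/\fa$ with $\fa$ finitely generated. So the kernels of $\sigma_{d,m}$ on $W$ stabilize, and (H1) holds for some $N$, as before. By homogeneity, (H2) holds with $e=d$. Finally, $K_{<N+e}$ is the kernel of a map of finite free $\bk$-modules, and is finitely generated because $\bk$ is coherent. Thus $K$ is finitely generated by Theorem~\ref{thm:bound}(b).

Conversely, suppose that $\bD$ is graded-coherent. The $\bk$-linear relations among finitely many elements of $\bk$ form the degree~0 piece of their module of $\bD$-linear relations, so $\bk$ is coherent. Fix $\fa$ and $d$. For $1 \le b \le d$, the homogeneous ideal
\begin{displaymath}
A_b=(\fa\bD : x^{[b]}) = \bigoplus_{i \ge 0} (\fa : c(i,b)) x^{[i]}
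\end{displaymath}
is finitely generated. Choose $N \ge d$ so that these $d$ ideals are generated in degrees $\le N-d$. We claim that $(\fa:\sigma_{d,M}) \subset (\fa:\sigma_{d,N})$ for all $M \ge N$. To check this we may assume that $\bk$ is local. Let $B$ be as in \S\ref{ss:carry}, and let $b$ and $b'$ be its largest elements that are at most $d$ and $M$, respectively. The non-unit factors $\pi_m$ of $c(i,b)$ have $d<m \le i+b$. Thus $c(i,b)$ divides $\sigma_{d,N}$ for $i \le N-d$, and so $\sigma_{d,N} A_b \subset \fa \bD$. Since $c(b'-b,b)$ is a unit times $\sigma_{d,M}$, the degree $b'-b$ piece of this containment is the claim.
\end{proof}

\begin{corollary}[{\cite[\S 4.5]{dp}}] \label{cor:classical}
The classical divided power algebra over $\bk$ is graded-coherent exactly when $\bk$ is coherent and the torsion subgroup of $\bk/\fa$ has finite exponent for each finitely generated ideal $\fa$.
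\end{corollary}

\begin{proof}
Here $\sigma_{d,N}=\lcm(1,\ldots,N)/\lcm(1,\ldots,d)$, which is divisible by any given positive integer once $N$ is large.
\end{proof}

For $s \ge 1$, put $\nu(m)=m/\gcd(m,s)$. The transform $\bD^{[s]}$ of \cite[\S\S 2.4, 3.2]{dp} is the GDPA attached to the sequence $\pi^{[s]}_n=\prod_{\nu(m)=n} \pi_m$, which is admissible because $\nu$ preserves divisibility. Problem~1 of \cite[\S 10]{dp} asks whether graded-coherence can be lost on passing to a transform. It cannot:

\begin{corollary} \label{cor:transform}
If $\bD$ is graded-coherent then so is $\bD^{[s]}$, for every $s \ge 1$.
\end{corollary}

\begin{proof}
Fix $\fa$ and $d$. By Theorem~\ref{thm:graded}, $\bk$ is coherent, and there is $N \ge ds$ such that $(\fa:\sigma_{b,M})=(\fa:\sigma_{b,N})$ for all $1 \le b \le ds$ and $M \ge N$. It suffices to show that $(\fa:\sigma^{[s]}_{d,M})$ is independent of $M \ge N$, where $\sigma^{[s]}_{d,M}=\prod_{d<\nu(m) \le M} \pi_m$. We may assume that $\bk$ is local. The function $\nu$ is non-decreasing on $B$ and satisfies $m/s \le \nu(m) \le m$. Let $b \le ds$ be the largest element of $B$ with $\nu(b) \le d$. Then $\sigma_{b,M}$ divides $\sigma^{[s]}_{d,M}$, which divides $\sigma_{b,Ms}$. Hence $(\fa:\sigma^{[s]}_{d,M})=(\fa:\sigma_{b,N})$.
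\end{proof}

\end{document}
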